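\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algcompatible}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ih}{\hat{\imath}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof for the Secretary Problem with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the secretary problem with predictions, candidates arrive in random order, and an unreliable estimate of each one's value is known beforehand. Fujii and Yoshida showed that the competitive ratio $\max\{0.215,\frac{1-\epsilon}{1+\epsilon}\}$ is attainable, where $\epsilon$ is the unknown relative error of the estimates. Their proof has six cases and ends with a numerical computation. We prove this guarantee in half a page, with $2/9$ in place of $0.215$, for the second of their two versions of the learned Dynkin algorithm. The proof uses one cutoff time, never counts the mispredicted candidates, and needs no numerical computation. A separate short argument proves their theorem exactly as stated, for the first version and its original parameters.
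\end{abstract}

\section{Introduction}\label{sec:intro}

An online algorithm that receives predictions should profit from them when they are good and survive them when they are bad. The secretary problem is one of the smallest settings in which these two demands conflict. Candidates are interviewed in random order, each must be accepted or rejected on the spot, and only one can be hired. Without predictions, the rule of \citet{Dyn63} finds the best candidate with probability at least $1/\mathrm{e}$. With exact predictions, it suffices to wait for the candidate predicted to be best.

\citet{FY23} combined these strategies in the \emph{learned Dynkin} algorithm, which waits for the predicted best candidate but falls back on Dynkin's rule once it detects a large error. Their main theorem states that it is $\max\{0.215,\frac{1-\epsilon}{1+\epsilon}\}$-competitive, where $\epsilon$ is the largest relative error of a prediction. The analysis is much longer than the algorithm. It has six cases, four of which produce alternating binomial sums in the number of mispredicted candidates, and the resulting bounds are checked numerically. We show that most of this work can be avoided.

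\subsection{Our contributions}

Fujii and Yoshida give two rules for detecting an error. The \emph{original rule} (their Section~3) compares each value with its own prediction. The \emph{refined rule} (their Section~6.1) compares values only with the largest prediction, and comes with an error measure $\epsilon'\le\epsilon$.

We prove that the refined rule with cutoff time $1/3$ is $\max\{\frac29,\frac{1-\epsilon'}{1+\epsilon'}\}$-competitive (Theorem~\ref{thm:short}). Since $2/9>0.215$, this gives their competitive ratio under both definitions of the error. The idea is to bound the success probability \emph{before} averaging over the arrival time $t>1/3$ of the best candidate. When an error is present, this probability is at least $1/3$ if the predicted best candidate is itself flagged, and at least $1-t$ otherwise. Both functions integrate to $2/9$ over $[1/3,1]$.

Read literally, their theorem concerns the original rule with two specific parameter values. We prove that statement as well (Theorem~\ref{thm:original}). One exchange of two arrival times replaces the nested subcases of the original proof, and leaves a single monotone sum of nonnegative terms that can be checked by hand. Neither theorem depends on the other, and no result is used without proof.

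\subsection{Outline of this paper}

\begin{itemize}
\item Section~\ref{sec:prelim} fixes the model and recalls the standard observation behind Dynkin's rule.
\item Section~\ref{sec:classical} describes the algorithm and gives the half-page proof.
\item Section~\ref{sec:original} treats the original rule with its original parameters.
\end{itemize}

\subsection{Related work}

\citet{AGKK20} studied the secretary problem with a prediction of the maximum value. The model with one prediction per candidate, the algorithm analyzed here, and both error measures are due to \citet{FY23}.

\citet{KDBHM26} raised the constant to $0.221$ using extra randomization and a finer case analysis. \citet{CL24} proved an upper bound of $1/3+o(1)$. \citet{CT26} determined the optimal constant, approximately $0.306$, and also analyzed algorithms that use only the largest prediction. Their work is the closest to ours, and we discuss it in Section~\ref{sec:comparison}. \citet{BCGY26} used linear programming to design an algorithm that is optimal for exact predictions and $0.306$-competitive in general. We do not improve on these constants; our aim is a simpler proof.

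\citet{BHM26} simplified the analysis in another way, by a black-box reduction that extends to matroids and matchings. Its constant, $\frac{1}{2(\mathrm{e}+1)}\approx0.134$, does not reach $0.215$.

\section{Preliminaries}\label{sec:prelim}

Each candidate $i$ in a finite set $N$ has a value $v(i)\ge0$, revealed on arrival together with the index $i$, and a prediction $\hat v(i)\ge0$, known from the start. Ties between values are broken by a fixed order. A candidate is a \emph{record} if it is better than all earlier arrivals. Let $i^*$ be the best candidate, let $\ih$ be a candidate with the largest prediction, and put $p=\hat v(\ih)$. An algorithm is \emph{$\alpha$-competitive} if the value it hires is at least $\alpha v(i^*)$ in expectation. We may assume $v(i^*)>0$.

The \emph{error} of candidate $i$ is $|1-\hat v(i)/v(i)|$.\footnote{To allow zero values, read $0/0$ as $1$ and $x/0$ as $\infty$ for $x>0$, and read $\frac{1-\epsilon}{1+\epsilon}$ as $-1$ when $\epsilon=\infty$.} The two error measures are
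\[
\epsilon=\max_{i\in N}\left|1-\frac{\hat v(i)}{v(i)}\right|,
\qquad
\epsilon'=\max\left\{1-\frac{p}{v(i^*)},\ \frac{p}{v(\ih)}-1\right\}.
\]
The algorithm knows neither. Since $p\ge\hat v(i^*)$, the number $\epsilon'$ is at most the larger of the errors of $\ih$ and $i^*$. Thus $0\le\epsilon'\le\epsilon$, and
\begin{equation}\label{eq:value}
v(\ih)\ \ge\ \frac{p}{1+\epsilon'}\ \ge\ \frac{1-\epsilon'}{1+\epsilon'}\,v(i^*)\ \ge\ \frac{1-\epsilon}{1+\epsilon}\,v(i^*).
\end{equation}

\subsection{Continuous-time model}

Following \citet{Bruss84}, we give the candidates independent uniform arrival times $t_i\in[0,1]$. An algorithm that sees only a random order can simulate these times by drawing $|N|$ uniform numbers and assigning them to the arrivals in increasing order. We write $t^*$ and $\hat t$ for the arrival times of $i^*$ and $\ih$, and ignore events of probability zero. The following fact is the usual step in the analysis of Dynkin's rule.

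\begin{lemma}\label{lem:record}
Let $0<\tau<t$. Condition on a given candidate arriving at time $t$, and on the set of candidates arriving earlier. With probability at least $\tau/t$, no record arrives in $(\tau,t)$.
\end{lemma}

\begin{proof}
This is clear if the set is empty. Otherwise its best member is the last record before $t$, and arrives at a uniform time in $[0,t)$.
\end{proof}

\section{Classical secretary problem}\label{sec:classical}

Algorithm~\ref{alg:ld} is the algorithm of \citet{FY23}. It is specified by a cutoff time $\tau$ and a set $M$ of flagged candidates, where membership in $M$ is tested on arrival.

\begin{algorithm}[ht]
\caption{Learned Dynkin \citep{FY23}}\label{alg:ld}
\begin{algorithmic}[1]
\STATE Start in \textsc{Prediction} mode.
\FOR{each arriving candidate $i$}
\STATE If $i\in M$, move permanently to \textsc{Secretary} mode.
\STATE In \textsc{Prediction} mode, hire $i$ and stop if $i=\ih$.
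\STATE In \textsc{Secretary} mode, hire $i$ and stop if $i$ is a record and $t_i>\tau$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

In this section we use the refined rule with a threshold $\theta\in(0,1)$. It flags every candidate whose value is far above $p$, and it flags $\ih$ if its value is far below $p$:
\begin{equation}\label{eq:refined}
M=\left\{i\in N \;\middle|\; 1-\frac{p}{v(i)}\ge\theta,\ \text{ or }\ i=\ih\text{ and }\frac{p}{v(i)}-1\ge\theta\right\}.
\end{equation}
The proof distinguishes whether $\ih$ is flagged. If it is, we want it to arrive early, so that it changes the mode in time. If it is not, we want it to arrive late, so that another candidate changes the mode first.

\begin{theorem}\label{thm:short}
With rule~\eqref{eq:refined}, $\tau=1/3$ and $\theta=7/11$, Algorithm~\ref{alg:ld} has competitive ratio at least
\[
\max\left\{\frac29,\frac{1-\epsilon'}{1+\epsilon'}\right\}\ \ge\ \max\left\{0.215,\frac{1-\epsilon}{1+\epsilon}\right\}.
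\]
\end{theorem}

\begin{proof}
Note that $\frac{1-\theta}{1+\theta}=\frac29$. If $M=\emptyset$, then $\epsilon'<\theta$ and $\ih$ is hired, so~\eqref{eq:value} gives the claim. If $M\ne\emptyset$, then $\epsilon'\ge\theta$, so it suffices to hire $i^*$ with probability at least $2/9$. Condition on $t^*=t>1/3$.

\begin{enumerate}
\item[(i)] \emph{If $\ih\in M$, then $i^*$ is hired with probability at least $1/3$.}

Nobody is hired in \textsc{Prediction} mode, so $i^*$ is hired if $\hat t\le t$ and no record arrives in $(1/3,t)$. The first event has probability at least $t$ (it is certain if $\ih=i^*$). By Lemma~\ref{lem:record}, both occur with probability at least $t\cdot\frac{1}{3t}=\frac13$.

\item[(ii)] \emph{If $\ih\notin M$, then $i^*$ is hired with probability at least $1-t$.}

By~\eqref{eq:refined}, every member of $M$ is now better than every nonmember, so $i^*\in M$. Condition also on which members of $M$ arrive before $t$; this leaves $\hat t$ uniform on $[0,1]$. If there are none, then $i^*$ is hired whenever $\hat t>t$, which has probability $1-t$.

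Otherwise let $b$ be the best of them, and hence the best of all arrivals before $t$. If $t_b<\min\{1/3,\hat t\}$, then the mode changes before $\ih$ arrives and no record arrives in $(1/3,t)$, so $i^*$ is hired. As $t_b$ is uniform on $[0,t)$ and independent of $\hat t$, this has probability
\begin{equation}\label{eq:key}
\frac1t\int_0^{1/3}(1-x)\dd x=\frac{5}{18t}\ \ge\ \frac1{4t}\ \ge\ 1-t.
\end{equation}
\end{enumerate}
Finally, $\int_{1/3}^1\frac13\dd t=\int_{1/3}^1(1-t)\dd t=\frac29$.
\end{proof}

\subsection{Comparison with \citet{CT26}}\label{sec:comparison}

Chen and Tang identify two obstructions for an algorithm that uses only the largest prediction: being forced to wait for $\ih$, and being stopped by $\ih$ acting as a ``sentinel''. These are the difficulties in our cases (i) and (ii). They tune separate cutoffs to the different ways in which the prediction can fail. With three cutoffs they obtain the constant $(1+\mathrm{e}^{-2})/4$, and with two they obtain $1/4$ by an algorithm that is deterministic in the random order model. The smaller cutoff of the latter is asymptotically a $1-1/\sqrt2$ fraction of the input. This is also the least cutoff for which the integral in~\eqref{eq:key} is at least $1/4$.

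Their constants are better than ours. Theorem~\ref{thm:short} shows how much can be omitted if the goal is the guarantee of Fujii and Yoshida. There is one cutoff and one fallback rule, so there is no interaction between fallback rules to analyze. Case (i) covers an overestimated and an underestimated $\ih$ at once, whether or not $\ih$ is the best candidate. Case (ii) needs no formula for the success probability in terms of $|M|$. This comparison refers to the algorithms and proof overview in their Section~1.2. We have not compared individual estimates with their detailed proofs, and we claim no priority for any single inequality above.

\section{Original definition of the prediction error}\label{sec:original}

We now turn to the original rule,
\begin{equation}\label{eq:original}
M=\left\{i\in N\;\middle|\;\left|1-\frac{\hat v(i)}{v(i)}\right|>\theta\right\}.
\end{equation}
Flagged candidates need no longer be better than the others, so the argument of case (ii) does not apply. Instead, we start from the event that Dynkin's rule succeeds, and use an exchange of arrival times to bound the part of it that $\ih$ spoils.

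\begin{theorem}[{\citealp[Theorem~1]{FY23}}]\label{thm:original}
With rule~\eqref{eq:original}, $\tau=0.313$ and $\theta=0.646$, Algorithm~\ref{alg:ld} has competitive ratio at least $\max\{0.215,\frac{1-\epsilon}{1+\epsilon}\}$.
\end{theorem}

\begin{proof}
Normalize $v(i^*)=1$, and put $q=1-\tau$ and $\rho=\frac{1-\theta}{1+\theta}$, so that $0.215<\tau q<\rho<0.2151$. If $M=\emptyset$, then $\epsilon\le\theta$ and $\ih$ is hired, so~\eqref{eq:value} gives the claim. Assume $M\neq\emptyset$. Then $\epsilon>\theta$, and the claimed ratio is less than $\rho$.

Let $D$ be the event that $t^*>\tau$ and no record arrives in $(\tau,t^*)$. If $\ih=i^*$, then on $D$ the algorithm hires $i^*$ in either mode, and Lemma~\ref{lem:record} gives $\Pr(D)\ge\tau\ln(1/\tau)>\tau>\rho$. So assume $\ih\ne i^*$.

Let $A=(M\cup\{\ih\})\setminus\{i^*\}$ and $a=|A|\ge1$. Let $f$ be the first member of $A$ to arrive, and let $E=D\cap\{t_f<t^*\}$. If $E$ occurs and $f\in M$, then nobody is hired in \textsc{Prediction} mode, and $i^*$ is hired. By Lemma~\ref{lem:record},
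\begin{equation}\label{eq:E}
\Pr(E)\ \ge\ \int_\tau^1\bigl(1-(1-t)^a\bigr)\frac{\tau}{t}\dd t
=\tau\int_\tau^1\sum_{k=1}^a(1-t)^{k-1}\dd t
=\tau\sum_{k=1}^a\frac{q^k}{k}.
\end{equation}
We claim that
\begin{equation}\label{eq:swap}
\Pr(E,\ f=\ih)\ \le\ \Pr(f=\ih,\ t_f<\tau<t^*)=\frac{(1-q^a)\,q}{a}=\tau\sum_{k=1}^a\frac{q^k}{a}.
\end{equation}
The first equality holds by symmetry among the members of $A$. For the inequality, an outcome of the left event with $\hat t<\tau$ already lies in the right event. In an outcome with $\hat t>\tau$, exchange the arrival times of $\ih$ and the best candidate $b$ preceding $i^*$. Since $D$ forces $t_b<\tau$, the new outcome lies in the right event. It also lies outside $D$, because $b$ is now a record in $(\tau,t^*)$, so it has not been counted already. The exchange does not change the identity of $b$, so it is injective and preserves measure. This proves~\eqref{eq:swap}.

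Subtracting~\eqref{eq:swap} from~\eqref{eq:E}, the event $E\cap\{f\ne\ih\}$, on which $i^*$ is hired, has probability at least
\[
F(a)=\tau\sum_{k=1}^a\left(\frac1k-\frac1a\right)q^k .
\]
Each term is nonnegative and increases with $a$, so $F$ is increasing.

\begin{enumerate}
\item[(i)] \emph{Suppose $i^*\in M$.}

Then $i^*$ is also hired when $\tau<t^*<t_f$. This event is disjoint from $E$ and has probability $\int_\tau^1(1-t)^a\dd t=q^{a+1}/(a+1)$. Rounded down, the two contributions are
\[
\begin{array}{c|ccccc}
a&1&2&3&4&\ge5\\ \hline
F(a)&0&0.1075&0.1679&0.2066&\ge0.2333\\
q^{a+1}/(a+1)&0.2359&0.1080&0.0556&0.0306&\ge0
\end{array}
\]
and their sum always exceeds $\rho$.

\item[(ii)] \emph{Suppose $i^*\notin M$.}

If $\ih\in M$, then $f\in M$ always, so $i^*$ is hired with probability at least $\Pr(E)\ge\tau q$. If $\ih\notin M$, then $\epsilon'\le\theta$, so $v(\ih)\ge\rho$ by~\eqref{eq:value}. Moreover $\ih$ is hired in \textsc{Prediction} mode whenever $f=\ih$. The expected value is then at least
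\[
F(a)+\frac{\rho}{a}\ \ge\ \left(1-\frac1a\right)\tau q+\frac{\rho}{a}\ \ge\ \tau q .
\]
Either way we collect $\tau q>0.215$, which suffices unless $\frac{1-\epsilon}{1+\epsilon}>0.215$.

In that remaining range, the second best candidate $s$ has $v(s)\ge v(\ih)>0.215$ by~\eqref{eq:value}, and we have not yet counted hires of $s$ in \textsc{Secretary} mode. Fix $j\in M$, taking $j=\ih$ if possible. Given $t_s=t>\tau$, with probability at least $t(1-t)^2$ we have $t_j\le t<t^*$ and, if $j\ne\ih$, also $\hat t\ge t$. If in addition no record arrives in $(\tau,t)$, then $s$ is hired in \textsc{Secretary} mode. By Lemma~\ref{lem:record}, this has probability at least $\int_\tau^1\tau(1-t)^2\dd t=\tau q^3/3>0.03$. The expected value therefore exceeds $0.215+0.03\cdot0.215>\rho$.\qedhere
\end{enumerate}
\end{proof}

The last paragraph of the proof matters only for $\epsilon$ just above $\theta$. It fills a small gap in the arXiv version of \citet{FY23}, whose proof sets out to establish the bound $0.2151$ for $M\ne\emptyset$ but obtains only $\tau q=0.215031$ in its case (iv).

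\section{Concluding remarks}

The competitive ratio of Fujii and Yoshida follows from two conditional bounds, $1/3$ and $1-t$, neither of which depends on the number of errors.

The short analysis loses nothing in the worst case for Algorithm~\ref{alg:ld}, as instances with two candidates show. If $\ih$ has negligible value and the other candidate has value close to $p$ and is not flagged, then success requires $\hat t<\tau<t^*$, which has probability $\tau(1-\tau)$. If $\ih$ is predicted exactly and the other candidate is far better, then success requires $\tau<t^*<\hat t$, which has probability $(1-\tau)^2/2$. For every $\tau$, the smaller of these is at most $2/9$. A better constant thus needs a different algorithm, and it would be interesting to know whether the optimal constant of \citet{CT26} has a comparably short proof.

\end{document}
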